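\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{examples}[thm]{Examples}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\WW}{\mathcal W}
\newcommand{\D}{\operatorname{D}}
\newcommand{\QC}{\operatorname{QC}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title[]{Commensurability of the fundamental groups of Fourier-Mukai partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

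\begin{abstract}
We prove that derived equivalent smooth complex projective $n$-folds have commensurable fundamental groups if their Kodaira dimension is at least $n-2$, if their Iitaka fibres are birational to abelian varieties, or if $n=3$ and the canonical bundle has infinite order. In these cases finiteness, residual finiteness and linearity of the fundamental group are derived invariants.
\end{abstract}

\maketitle

\section{Introduction}

The derived category of a smooth complex projective variety determines its first Betti number, by a theorem of Popa and Schnell [17]. It does not determine the fundamental group. Bak [2] and Schnell [19] showed that a simply connected Calabi-Yau threefold can be derived equivalent to one with fundamental group $(\Z/8)^2$.

This leaves the question of whether the fundamental group is determined up to \emph{commensurability}. Here two groups are commensurable if they have isomorphic subgroups of finite index. In this paper we give a positive answer for a large class of varieties. Let
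$$\Phi:\D(X)\longrightarrow\D(Y)$$
be a Fourier-Mukai (FM) transform, that is, a $\C$-linear exact equivalence, between smooth projective varieties of dimension $n$. We show that $\pi_1(X)$ and $\pi_1(Y)$ are commensurable in each of the following cases:
\begin{enumerate}
\item[(i)] $\omega_X$ or $\omega_X^{-1}$ has Iitaka dimension at least $n-2$;
\item[(ii)] $n=3$ and $\omega_X$ has infinite order;
\item[(iii)] $\kappa(X)\geq 0$ and the general fibre of the Iitaka fibration of $X$ is birational to an abelian variety.
\end{enumerate}
No condition is imposed on $\Phi$.

\smallskip

All three statements come from Theorem \ref{main}. Any FM transform determines fibrations of dense open subsets of $X$ and $Y$ over a common base. The fibres, which we call \emph{leaves}, have canonical bundles of finite order. The theorem gives commensurability whenever the canonical covers of the leaves are products of an abelian variety and a simply connected variety. Under a weaker hypothesis it gives commensurability up to finite kernels. We do not settle the question for arbitrary leaves; what is left is described at the end of the paper.

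The proof has two steps. We first compare the groups up to finite kernels, using the degenerations of the two fibrations along arcs in the base. We then remove the kernels. This second step is needed because the fundamental group of a projective variety can be an extension of a linear group by a finite group without being residually finite [8]. It rests on an integrality property of FM transforms over the field of convergent Laurent series (Proposition \ref{local}).

\smallskip

Earlier work on covering spaces proceeds by lifting $\Phi$. Bridgeland and Maciocia [6] lifted it to canonical covers, and we use a version of their construction for families. Lombardi and Popa [15] treated certain cyclic covers defined by points of $\Pic^0$, and Zuo [21] treated certain finite quotients of products of Fano and abelian varieties. The example of Bak and Schnell shows that a transform need not lift to every cover. The use of the support of the kernel to reduce questions about $\Phi$ to varieties with torsion canonical bundle goes back to Kawamata [11] and Toda [20]. Fundamental groups of abelian fibrations were studied by Koll\'ar [13].

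\subsection*{Notation}
Varieties are irreducible, and are defined over $\C$ unless another field is named. We write $\D(V)$ for the bounded derived category of coherent sheaves on $V$, and $\QC(V)$ for the $\C$-linear stable $\infty$-category of quasi-coherent complexes. Fundamental groups are topological. Line bundles on a factor of a product are pulled back without change of notation. For the basic properties of FM transforms and their kernels see [10].

\section{Leaves and their canonical covers}

\subsection{}
Let $F$ be a smooth projective variety whose canonical bundle has finite order $m$. Its canonical cover $F^\sharp\to F$ is the connected cyclic \'etale cover of degree $m$ defined by $\omega_F$. The canonical bundle of $F^\sharp$ is trivial.

By the Beauville-Bogomolov theorem [3], some finite \'etale cover of $F$ is the product of an abelian variety and a simply connected variety. Moreover $\Aut^0(F)$ is an abelian variety, and its natural homomorphism to the Albanese variety of $F$ is an isogeny.

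\begin{defn}
We call $F$ \emph{split} if $F^\sharp$ is the product of an abelian variety and a simply connected variety, either of which may be a point. We call $F$ \emph{almost split} if the commutator subgroup of $\pi_1(F^\sharp)$ is finite.
\end{defn}

\begin{examples}\label{lowdim}
(a) If $\dim F\leq 2$ then $F^\sharp$ is a point, an elliptic curve, an abelian surface or a K3 surface. So $F$ is split.

(b) If $F$ is split, or has finite fundamental group, then $F$ is almost split.
\end{examples}

\subsection{}
We shall need to know that an equivalence is linear over global functions. Results of this kind were proved by Lieblich and Olsson [14].

\begin{lemma}\label{linear}
Let $V$ and $V'$ be smooth varieties and $\Psi:\QC(V)\to\QC(V')$ a $\C$-linear equivalence. Then $\Psi$ induces an isomorphism $\OO(V)\cong\OO(V')$, and is linear over this ring.
\end{lemma}

\begin{proof}
Let $R$ be a commutative $\C$-algebra. An $R$-linear structure on $\QC(V)$ is the same as a map of $E_2$-algebras from $R$ to the endomorphism algebra of the identity functor; see [16], \S 4.8.5. The cohomology of this algebra is $\operatorname{Ext}^*_{V\times V}(\OO_\Delta,\OO_\Delta)$. It vanishes in negative degrees and is $\OO(V)$ in degree zero. Since $R$ is discrete, every such map factors uniquely through the connective cover $\OO(V)$.

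Thus $R$-linear structures correspond to ring homomorphisms $R\to\OO(V)$, and similarly for $V'$. The equivalence $\Psi$ identifies the two endomorphism algebras, and the lemma follows.
\end{proof}

Put $R=\OO(V)$ and suppose $V$ is flat over $R$. By [4], Theorem 1.2, $\Psi$ is then given by a kernel on $V\times_RV'$, whose direct image on $V\times V'$ is the original kernel. If $V$ and $V'$ are smooth and projective over $R$, this kernel is perfect and defines an equivalence after every base change.

\subsection{}
Let $\Phi:\D(X)\to\D(Y)$ be a FM transform with kernel $P$, and put $Z=\Supp P\subset X\times Y$. The kernel of $\Phi^{-1}$ has the same support. The fibres of $Z$ over $X$ and over $Y$ are non-empty and connected ([10], Chapter 6). There is also an isomorphism
\begin{equation}\label{serre}
P\otimes\omega_X\cong P\otimes\omega_Y;
\end{equation}
see [6], (3.2).

\begin{defn}
Consider the equivalence relation on $X\sqcup Y$ generated by $x\sim y$ for $(x,y)\in Z$. The intersections of an equivalence class with $X$ and with $Y$ are called \emph{corresponding leaves} of $\Phi$.
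\end{defn}

\begin{prop}\label{leaves}
There are dense open subsets $X_1\subset X$ and $Y_1\subset Y$, a smooth affine variety $B$, and smooth projective morphisms
$$f:X_1\to B,\qquad g:Y_1\to B,$$
whose fibres $F_b$ and $F'_b$ are corresponding leaves. The kernel $P$ defines a $B$-linear equivalence $\QC(X_1)\to\QC(Y_1)$. The canonical bundles of all the $F_b$ and $F'_b$ have the same finite order $m$.
\end{prop}

\begin{proof}
We use Campana's quotient theorem ([7]; [12], Theorem IV.4.16). Given a proper family of connected subschemes of a normal projective variety, it provides a proper morphism, defined on a dense open subset, whose fibres are equivalence classes for the relation of being joined by a chain of members of the family. Applying it to $Z$ in both directions gives proper morphisms $f$ and $g$ on dense open subsets of $X$ and $Y$, whose fibres are leaves. We may assume that they are smooth, with smooth bases.

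Since $Z$ is proper over both factors, the correspondence of leaves matches closed unions of leaves in $X$ with closed unions of leaves in $Y$. It therefore also matches open ones. So we can choose corresponding open sets $X_1=f^{-1}(B)$ and $Y_1=g^{-1}(B')$ with $B$ affine. Then
$$Z\cap(X_1\times Y)=Z\cap(X\times Y_1),$$
so $P$ and the inverse kernel restrict to give inverse equivalences between $\QC(X_1)$ and $\QC(Y_1)$.

Lemma \ref{linear} gives an isomorphism $\OO(B)\cong\OO(B')$, and hence a morphism $B'\to B$. It also shows that the restricted kernel comes from $X_1\times_BY_1$. The morphism $B'\to B$ therefore realises the correspondence of leaves. It is bijective, hence an isomorphism by Zariski's main theorem. In particular $F_b$ and $F'_b$ are derived equivalent.

Let $T$ be a direct sum of line bundles generating $\D(X)$, and let $E\in\D(X)$. The derived fibre of $\Phi(E\otimes T)$ at $y$ is $\mathbf R\Gamma(X,P_y\otimes E\otimes T)$. It vanishes exactly when $P_y\otimes E=0$. Hence
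$$\Supp\Phi(E\otimes T)=\{y\in Y:\ Z_y\cap\Supp E\neq\emptyset\}.$$
By (\ref{serre}), if $E$ is invariant under $\otimes\,\omega_X$ then $\Phi(E\otimes T)$ is invariant under $\otimes\,\omega_Y$. The same statements hold for $\Phi^{-1}$.

Start with $\OO_x$, where $x\in F_b$, and apply these two operations alternately. We get objects of $\D(X)$, each invariant under $\otimes\,\omega_X$, whose supports increase and have union $F_b$. As $\C$ is uncountable, one of them has support $F_b$. Restricting a suitable cohomology sheaf to $F_b$ gives a sheaf $\mathcal F$ of rank $r>0$ with $\mathcal F\otimes\omega_{F_b}\cong\mathcal F$. Taking determinants shows that $\omega_{F_b}^r$ is trivial.

For each $r$ the set of $b$ with $\omega^r_{F_b}$ trivial is closed. After shrinking $B$, the order is therefore a constant $m$. Derived equivalent varieties have canonical bundles of the same order, which gives the statement for $F'_b$.
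\end{proof}

\subsection{}
We now pass to the canonical covers of all the leaves at once.

\begin{defn}
\emph{Partner families} over a smooth variety $S$ are smooth projective morphisms $\XX\to S$ and $\YY\to S$, whose fibres are connected and have trivial canonical bundles, together with a perfect complex on $\XX\times_S\YY$ which defines an equivalence after every base change.
\end{defn}

The next result is a relative form of the lifting theorem [6], Theorem 4.5. As there, the lift comes from the isomorphism (\ref{serre}).

\begin{prop}\label{lift}
There are partner families $\XX\to S$ and $\YY\to S$ whose fibres are the canonical covers of the leaves $F_b$ and of the leaves $F'_b$ respectively. The varieties $\XX$ and $\YY$ are open subsets of $\mathbb P^1$-bundles over $X$ and $Y$.
\end{prop}

\begin{proof}
Shrink $B$ so that the line bundles $f_*\omega_{X_1}^m$ and $g_*\omega_{Y_1}^m$ are trivial, and put
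$$\XX=\mathbf{Spec}_{X_1}\bigoplus_{i\in\Z}\omega_{X_1}^i,\qquad
\YY=\mathbf{Spec}_{Y_1}\bigoplus_{i\in\Z}\omega_{Y_1}^i.$$
These are $\mathbb G_m$-torsors over $X_1$ and $Y_1$, which gives the last assertion.

If $m$ does not divide $i$ then $f_*\omega_{X_1}^i=0$. So $\OO(\XX)=\OO(B)[u^{\pm1}]$, where $u$ generates $f_*\omega_{X_1}^m$. Let $S$ be the spectrum of this ring. The map $\XX\to X_1\times\mathbb G_m$ is finite \'etale of degree $m$. Thus $\XX\to S$ is smooth and projective, and its fibres are the varieties $F_b^\sharp$. The same holds for $\YY$.

An object of $\QC(\XX)$ is an object $E$ of $\QC(X_1)$ together with an isomorphism $E\otimes\omega_{X_1}\to E$, and likewise for $\YY$. By (\ref{serre}) the equivalence of Proposition \ref{leaves} intertwines the two tensor functors. It therefore induces an equivalence $\QC(\XX)\to\QC(\YY)$. Lemma \ref{linear} identifies $\operatorname{Spec}\OO(\YY)$ with $S$ and shows that this equivalence is $S$-linear.
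\end{proof}

\section{Boundary loops}

Let $K$ be the field of convergent Laurent series in a variable $z$, with valuation $v$ and valuation ring $\OO_K$. The ring $\OO_K$ is strictly henselian, and the finite extensions of $K$ are the fields $K(z^{1/d})$. We extend $v$ to $\overline K$.

\subsection{}
A $K$-point of a smooth complex variety $V$ is a holomorphic map from a small punctured disc to $V$ which is meromorphic at the origin. Its restriction to a small circle defines a conjugacy class in $\pi_1(V)$. We call the elements of these classes \emph{boundary loops}, and write $N(V)$ for the normal subgroup they generate.

If $\overline V$ is any smooth compactification of $V$, then
\begin{equation}\label{compact}
\pi_1(\overline V)=\pi_1(V)/N(V).
\end{equation}
Indeed, every boundary loop bounds a disc in $\overline V$. Conversely, the kernel of the surjection $\pi_1(V)\to\pi_1(\overline V)$ is normally generated by meridians of the boundary divisors, and these are boundary loops.

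\subsection{}
A smooth projective variety over $K$ defines a family over a small punctured disc. If the monodromy $\gamma$ acts on a lattice $\Lambda$, put
$$\Lambda(\gamma)=\Lambda\cap(\gamma-1)\Lambda_\Q.$$

\begin{lemma}\label{neron}
Let $A$ be an abelian variety over $K$, with homology lattice $\Lambda$. Let $\mathcal N^0$ be the identity component of its N\'eron model.
\begin{enumerate}
\item[(a)] The group $\mathcal N^0(\OO_K)$ is divisible and has finite index in $A(K)$. It contains every divisible subgroup of $A(K)$.
\item[(b)] The loop of any point of $A(K)$ differs from that of the origin by an element of $\Lambda(\gamma)$, well-defined modulo $(\gamma-1)\Lambda$. Every element of $\Lambda(\gamma)$ occurs.
\end{enumerate}
\end{lemma}

\begin{proof}
The index in (a) is finite because the N\'eron model is of finite type [5]. Multiplication by a positive integer on $\mathcal N^0$ is \'etale and surjective, so it is surjective on $\OO_K$-points. The last claim of (a) holds because a divisible group has no non-trivial finite quotient.

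Taking the difference of loops defines a homomorphism $A(K)\to\Lambda/(\gamma-1)\Lambda$. The target is finitely generated, so by (a) the image is finite. It therefore lies in the torsion subgroup $\Lambda(\gamma)/(\gamma-1)\Lambda$. Conversely, let $\lambda=(\gamma-1)\mu$ with $\lambda\in\Lambda$ and $\mu\in\Lambda_\Q$. Then $\mu$ defines a $\gamma$-invariant torsion point of $A$. This point is $K$-rational and its image is $\pm\lambda$.
\end{proof}

\subsection{}\label{rouquier}
Let $V$ and $V'$ be smooth, projective and geometrically connected over a field $k$ of characteristic zero. Let $P$ be the kernel of an equivalence $\D(V)\to\D(V')$. By Rouquier's theorem ([18], Th\'eor\`eme 4.18), conjugation by this equivalence gives an isomorphism of algebraic groups
$$\Aut^0(V)\times\Pic^0(V)\cong\Aut^0(V')\times\Pic^0(V').$$
It is characterised on geometric points by isomorphisms of kernels, so it is Galois equivariant and is defined over $k$. In particular $(1,L)$ corresponds to $(t,M)$ exactly when there is an isomorphism
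\begin{equation}\label{alpha}
\alpha:P\otimes L\longrightarrow M\otimes(1\times t)^*P.
\end{equation}
Since $P$ is simple, $\alpha$ is unique up to a scalar. It exists over any field over which $L$, $M$ and $t$ are defined.

For $s\geq 1$ put
$$M^{(s)}=M\otimes t^*M\otimes\cdots\otimes(t^{s-1})^*M.$$
Iterating $\alpha$ gives isomorphisms
$$\alpha^{(s)}:P\otimes L^s\longrightarrow M^{(s)}\otimes(1\times t^s)^*P.$$

\subsection{}
Let $V$ be smooth, projective and geometrically connected over $K$. Assume that the fibre of the associated family has free abelian fundamental group $\Lambda$. We identify the characters of $\Lambda$ of finite order with the torsion points of $\Pic^0(V)$. The $K$-rational torsion points are the $\gamma$-invariant characters.

Let $L$ be a line bundle on $V$. A trivialisation of $L^e$ defines a function
$$v(\ell)=v(\ell^{\otimes e})/e$$
on the non-zero vectors in the fibres of $L$ at $\overline K$-points. We call $L$, together with such a function, a \emph{valued bundle}. Tensor products and pullbacks of valued bundles are valued. Two such functions on the same bundle differ by a constant.

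We say that $L$ is \emph{integral} at $x\in V(K)$ if $v$ takes integer values on the non-zero $K$-rational vectors of $L_x$. Two valued bundles of the same class, both integral at $x$, are isometric over $K$.

\begin{lemma}\label{integral}
Suppose $\chi$ lies in a divisible group of $\gamma$-invariant characters of finite order. If a valued bundle of class $\chi$ is integral at one point of $V(K)$, it is integral at all of them.
\end{lemma}

\begin{proof}
The trivialisation of $L^e$ makes $L$ a flat bundle on the family over the punctured disc. The bundle is integral at $x$ exactly when its monodromy around the loop of $x$ is trivial.

Apply Lemma \ref{neron} to the Albanese variety of $V$. It shows that the loops of two points differ by some $\lambda\in\Lambda(\gamma)$. Choose $s>0$ with $s\lambda\in(\gamma-1)\Lambda$, and write $\chi=\chi_1^s$ with $\chi_1$ invariant. Then $\chi(\lambda)=\chi_1(s\lambda)=1$.
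\end{proof}

Now take $k=K$ in (\ref{rouquier}). Suppose that $L$ and $M$ are valued bundles and that $t$ has finite order. For sufficiently divisible $s$ we have $t^s=1$, and both $L^s$ and $M^{(s)}$ have isometric trivialisations. These turn $\alpha^{(s)}$ into an automorphism of $P$, that is, an element of $K^*$. Define
$$v(\alpha)=v(\alpha^{(s)})/s\in\Q.$$
This is independent of $s$ and of the trivialisations. For $c\in K^*$ and $j\geq1$ we have
$$v(c\alpha)=v(c)+v(\alpha),\qquad v(\alpha^{(j)})=j\,v(\alpha).$$

\begin{prop}\label{local}
Let $V$ and $V'$ be derived equivalent over $K$, with trivial canonical bundles. Assume that their fibres have free abelian fundamental groups $\Lambda$ and $\Lambda'$, and take points $x\in V(K)$ and $y\in V'(K)$.

Let $\chi$ be a character of $\Lambda$ of finite order which is trivial on $\Lambda(\gamma)$, and let $(t,\eta)$ correspond to $(1,\chi)$. Let $L$ and $M$ be valued bundles of classes $\chi$ and $\eta$, integral at $x$ and $y$ respectively. Then every isomorphism \textup{(\ref{alpha})} satisfies $v(\alpha)\in\Z$.
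\end{prop}

\begin{proof}
The characters $\chi$ of the statement form a divisible group $D$, because $\Lambda/\Lambda(\gamma)$ is free. The class of $v(\alpha)$ in $\Q/\Z$ depends only on $\chi$; call it $\nu(\chi)$. The maps $\chi\mapsto t$ and $\chi\mapsto\eta$ are homomorphisms, so they take $D$ to divisible groups. By Lemma \ref{integral}, $L$ and $M$ are integral at all rational points. This remains true over any finite extension of $K$, for its normalised valuation.

Suppose $\chi=\chi_1^j$ with $\chi_1\in D$, and choose data $L_1,M_1,t_1,\alpha_1$ for $\chi_1$. The bundle $M_1$ is integral at each point $t_1^i(y)$, so $M_1^{(j)}$ is integral at $y$. We may therefore compute $\nu(\chi)$ from $L_1^j$, $M_1^{(j)}$ and $\alpha_1^{(j)}$. This gives
$$\nu(\chi_1^j)=j\,\nu(\chi_1).$$
Since $D$ is divisible, it is now enough to find one positive integer which kills $\nu(\chi)$ for every $\chi\in D$.

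Take a non-zero cohomology sheaf $\mathcal E$ of $P$. Choose a point $(x_0,y_0)$ of its support, defined over an extension $K'$ of $K$ of degree $d$. From here on we work over $K'$. Let $C\subset\Aut^0(V')$ be the image of $\Pic^0(V)$ under the first component of Rouquier's isomorphism. This is an abelian variety. Define
$$\iota:C\to V\times V',\qquad c\mapsto(x_0,c(y_0)).$$
Every geometric point of $C$ occurs as the automorphism in some isomorphism (\ref{alpha}). Hence all fibres of $\iota^*\mathcal E$ have the same dimension $r>0$, and $\iota^*\mathcal E$ is locally free. Let $\Delta$ be its determinant. The integers $d$ and $r$ do not depend on $\chi$.

For $\chi\in D$, the isomorphism $\alpha$ induces an isomorphism
$$\beta:\Delta\otimes J\longrightarrow t^*\Delta,\qquad J=\iota^*(L\otimes M^{-1})^r,$$
where $t$ acts on $C$ by translation.

Let $\mathcal N^0$ be the identity component of the N\'eron model of $C$. It is regular, and its special fibre is an integral principal divisor. So line bundles on $C$ extend to $\mathcal N^0$, and the divisor of a trivialisation over $C$ is a multiple of the special fibre. By Lemma \ref{neron}(a), translation by $t$ extends to $\mathcal N^0$.

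Extend $\Delta$ in any way. As $J$ is integral at the origin, we can extend $J$ so that its lattice along the zero section consists of the vectors with $v\geq0$. An isometric trivialisation of a power of $J$ is then a generator along the zero section, and hence everywhere on $\mathcal N^0$. It follows that the lattice along every section of $\mathcal N^0$ is given by $v\geq 0$. In the same way, an isometric trivialisation of
$$J\otimes t^*J\otimes\cdots\otimes(t^{s-1})^*J$$
generates the extension of this bundle.

Let $c\in\Z$ be the order of $\beta$ along the special fibre. The $s$-th iterate of $\beta$ has order $sc$. On the other hand, for sufficiently divisible $s$, isometric trivialisations of $L^s$ and $M^{(s)}$ turn this iterate into multiplication by the scalar $(\alpha^{(s)})^r$. That scalar has order $d\,r\,s\,v(\alpha)$. Hence $d\,r\,v(\alpha)=c$, and so $dr$ kills $\nu(\chi)$.
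\end{proof}

\section{Comparison of fundamental groups}

This section contains the proof of the main theorem. Fix partner families $\XX\to S$ and $\YY\to S$, with kernel $P$, and let $F$ and $F'$ be their fibres over a base point. Put
$$\WW=\XX\times_S\YY,\qquad\Pi=\pi_1(S),$$
$$G=\pi_1(\XX)/N(\XX),\qquad H=\pi_1(\YY)/N(\YY).$$
By (\ref{compact}), the groups $G$, $H$ and $\pi_1(\WW)/N(\WW)$ do not change if $S$ is replaced by a dense open subset.

\begin{lemma}\label{index}
The projections map $N(\WW)$ onto $N(\XX)$ and onto $N(\YY)$.
\end{lemma}

\begin{proof}
We use a theorem of Esnault, Levine and Wittenberg [9]. For a smooth proper variety over $K$, it says that the highest common factor of the degrees of the closed points divides the Euler characteristic of every coherent sheaf.

Let $\ell$ be the loop of a point $x\in\XX(K)$, lying over $\sigma\in S(K)$. The objects $\OO$ and $\OO_x$ on $\XX_\sigma$ have Euler pairing $1$. So do their images in $\D(\YY_\sigma)$. Hence $\YY_\sigma$ has closed points whose degrees $d_1,\dots,d_j$ have highest common factor $1$.

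The point of degree $d_i$ gives, together with $x$, a $K(z^{1/d_i})$-point of $\WW$. Its loop maps to a conjugate of $\ell^{d_i}$. The image of $N(\WW)$ is normal in $\pi_1(\XX)$, because $\WW\to\XX$ is a fibre bundle with connected fibres. It therefore contains every $\ell^{d_i}$, and hence contains $\ell$. The argument for $\YY$ is the same.
\end{proof}

It follows that $N(\XX)$ and $N(\YY)$ have the same image $\Theta$ in $\Pi$. Put $Q=\Pi/\Theta$. We then have exact sequences
$$\pi_1(F)\to G\to Q\to1,\qquad\pi_1(F')\to H\to Q\to 1.$$

\begin{lemma}\label{affine}
Suppose $\pi_1(F)$ and $\pi_1(F')$ have finite commutator subgroups. Then there are a finite-dimensional rational representation $U$ of $Q$ and homomorphisms
$$\rho:G\to U\rtimes Q,\qquad\rho':H\to U\rtimes Q$$
over $Q$, with finite kernels, such that $\rho(G)\cap\rho'(H)$ has finite index in both $\rho(G)$ and $\rho'(H)$.
\end{lemma}

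\begin{proof}
Let $\Lambda$ be $H_1(F,\Z)$ modulo torsion, and let $U$ be the space of $\Theta$-coinvariants of $\Lambda_\Q$.

A closed point of degree $d$ on the generic fibre of $\XX$ defines a morphism from that fibre to its Albanese variety. Geometrically this is $d$ times an Albanese map. After shrinking $S$ it extends to a morphism $\XX\to\mathcal A$ to an abelian scheme. We obtain homomorphisms
$$\pi_1(\XX)\longrightarrow\pi_1(\mathcal A)=\Lambda\rtimes\Pi\longrightarrow U\rtimes Q.$$
By Lemma \ref{neron}(b), a boundary loop of $\XX$ has image $(\lambda,\gamma)$ in $\Lambda\rtimes\Pi$, where $\gamma\in\Theta$ and $\lambda\in\Lambda(\gamma)$. Its image in $U\rtimes Q$ is therefore trivial. This defines $\rho$.

Let $A$ be the kernel of $G\to Q$. It is a quotient of $\pi_1(F)$, so it is finitely generated and has finite commutator subgroup. The group $N(\XX)$ acts trivially on $A$ by conjugation. Hence the surjection $\Lambda_\Q\to A^{\mathrm{ab}}\otimes\Q$ factors through $U$. The composite
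$$U\longrightarrow A^{\mathrm{ab}}\otimes\Q\stackrel{\rho}{\longrightarrow}U$$
is multiplication by $d$, so both arrows are isomorphisms. It follows that $\ker\rho$ is finite, and that $I=\rho(G)\cap U$ is a $Q$-stable lattice spanning $U$.

Define $\rho':H\to U'\rtimes Q$ in the same way. For each of the two generic fibres, both $\Aut^0$ and $\Pic^0$ are isogenous over $\C(S)$ to the Albanese variety. By (\ref{rouquier}) and Poincar\'e reducibility, the two Albanese varieties are isogenous over $\C(S)$. (This is the simplest case of the argument of [17].) Hence $H_1(F,\Q)\cong H_1(F',\Q)$ as $\Pi$-modules, and we can identify $U'$ with $U$.

The groups $G$ and $H$ are finitely generated. So for some positive integer $j$, both images lie in the subgroup $(j^{-1}I)\rtimes Q$. Each image surjects onto $Q$ and meets $U$ in a lattice of full rank. Each therefore has finite index in this subgroup.
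\end{proof}

To remove the finite kernels we construct a character on the fibre product.

\begin{lemma}\label{character}
Suppose that the fibres of $\XX$ and $\YY$ are split, and put $\Lambda=\pi_1(F)$. Let $\chi$ be a $\Pi$-invariant character of $\Lambda$ of finite order, trivial on $\Sigma=\ker(\Lambda\to G)$. Then $\pi_1(\WW)/N(\WW)$ has a character $\xi$ of finite order whose pullback to $\Lambda$ is $\chi$.
\end{lemma}

\begin{proof}
Let $e$ be the order of $\chi$. We regard $\chi$ as a $\C(S)$-point of $\Pic^0$ of the generic fibre of $\XX$, and let $(t,\eta)$ correspond to it as in (\ref{rouquier}). Shrink $S$ so that the following hold.
\begin{itemize}
\item The relative groups $\Aut^0$ and $\Pic^0$ are abelian schemes, and $\chi$, $t$ and $\eta$ are sections killed by $e$.
\item Over some finite \'etale cover of $S$ there are line bundles $L_0$ and $M_0$ of classes $\chi$ and $\eta$, and an isomorphism (\ref{alpha}).
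\end{itemize}

Let $w=(x,y)$ be a point of $\WW$ with values in a scheme $T$. Let $L$ be the line bundle on $\XX_T$ of class $\chi$ rigidified along $x$. Let $M$ be the line bundle on $\YY_T$ of class $\eta$ rigidified along $y$. The two sides of (\ref{alpha}) are isomorphic \'etale locally on $T$. Being kernels of equivalences, they have no negative self-extensions, and their only endomorphisms are functions on $T$. So the morphisms between them form a line bundle on $T$, compatibly with base change.

Taking $T=\WW$ gives a line bundle $\mathcal L$ on $\WW$. \'Etale locally we have $L=L_0\otimes(x^*L_0)^{-1}$ and $M=M_0\otimes(y^*M_0)^{-1}$. Hence $\mathcal L$ restricts to $L_0\boxtimes M_0^{-1}$ on $F\times F'$.

The rigidifications determine trivialisations of $L^e$ and $M^e$. They therefore determine trivialisations of $L^{e^2}$ and of
$$M^{(e^2)}=\bigotimes_{i=0}^{e-1}(t^i)^*M^e.$$
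For an isomorphism $\alpha$ as in (\ref{alpha}), the iterate $\alpha^{(e^2)}$ thus becomes a unit $\tau(\alpha)$ on $T$, and $\tau(c\alpha)=c^{e^2}\tau(\alpha)$. The equation $\tau=1$ defines a $\mu_{e^2}$-torsor over $\WW$ inside $\mathcal L$. Let $\xi$ be its monodromy character. On a projective variety a torsion line bundle has only one flat structure with finite monodromy. So $\xi$ pulls back to $\chi$ on $\Lambda$.

It remains to show that $\xi$ is trivial on the loop of a point $(x,y)\in\WW(K)$. Let $\sigma\in S(K)$ be its image and $\gamma$ the loop of $\sigma$.

Since $F$ is split, the orbit map identifies $H_1(\Aut^0(F),\Z)$ with $\Lambda$. Translate $x$ by the $K$-points of $\Aut^0(\XX_\sigma)$ and apply Lemma \ref{neron}(b). This shows that every element of $\Lambda(\gamma)$ is a quotient of two boundary loops of $\XX$. Hence $\Lambda(\gamma)\subset\Sigma$, and $\chi$ is trivial on $\Lambda(\gamma)$.

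The rigidified bundles $L$ and $M$ are valued bundles, integral at $x$ and $y$. By Proposition \ref{local}, any isomorphism $\alpha$ over $K$ satisfies
$$v(\tau(\alpha))=e^2v(\alpha)\in e^2\Z.$$
So $\tau(\alpha)$ is an $e^2$-th power in $K$. The torsor is therefore trivial over $(x,y)$, as required.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $\Phi:\D(X)\to\D(Y)$ be a FM transform between smooth complex projective varieties.
\begin{enumerate}
\item[(a)] If the general leaves of $\Phi$ in $X$ and in $Y$ are split, then $\pi_1(X)$ and $\pi_1(Y)$ are commensurable.
\item[(b)] If they are almost split, then $\pi_1(X)$ and $\pi_1(Y)$ have commensurable quotients by finite normal subgroups. In particular the \'etale fundamental groups of $X$ and $Y$ have isomorphic open subgroups.
\end{enumerate}
\end{thm}

\begin{proof}
Take the partner families of Proposition \ref{lift}, and shrink $S$ so that the hypothesis holds for all their fibres. By (\ref{compact}) we have $G=\pi_1(X)$ and $H=\pi_1(Y)$.

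The first statement of (b) is now Lemma \ref{affine}. The second follows from it, because a finite normal subgroup of a profinite group meets some open subgroup trivially.

For (a), put $E=G\times_QH$. We claim that if $a\neq1$ lies in $\ker\rho$, then some subgroup of finite index in $E$ does not contain $(a,1)$.

The kernel of $G\to Q$ is the finitely generated abelian group $\Lambda/\Sigma$. Choose a character $\chi$ of this group, of finite order, with $\chi(a)\neq1$. Its stabiliser $Q_0\subset Q$ has finite index. Every boundary loop of $\XX$ or $\YY$ lifts to the cover defined by $Q_0$. So passing to the corresponding finite \'etale cover of $S$ replaces $G$, $H$ and $E$ by the preimages of $Q_0$. In proving the claim we may therefore assume that $\chi$ is invariant. Let $\xi$ be the character given by Lemma \ref{character}.

The maps to $\Lambda\rtimes\Pi$ and its analogue for $\YY$, constructed in Lemma \ref{affine}, show that $\pi_1(F)$ and $\pi_1(F')$ inject into $\pi_1(\XX)$ and $\pi_1(\YY)$. Hence
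$$\pi_1(\WW)=\pi_1(\XX)\times_\Pi\pi_1(\YY).$$
This group surjects onto $E$, with kernel $N(\XX)\times_\Theta N(\YY)$. By Lemma \ref{index}, $N(\WW)$ surjects onto $N(\YY)$, so this kernel is generated by $N(\WW)$ and $\Sigma\times1$. The character $\xi$ is trivial on both. It therefore descends to $E$, and $\xi(a,1)=\chi(a)\neq1$. This proves the claim. By symmetry the same holds for $(1,b)$, where $b\neq1$ lies in $\ker\rho'$.

Since $\ker\rho$ and $\ker\rho'$ are finite, there is a subgroup $E_0$ of finite index in $E$ which meets both $\ker\rho\times1$ and $1\times\ker\rho'$ trivially. Put
$$E_1=\{(g,h)\in E:\ \rho(g)=\rho'(h)\}.$$
By Lemma \ref{affine}, the projections of $E_1$ to $G$ and $H$ have images of finite index. Their kernels are $1\times\ker\rho'$ and $\ker\rho\times1$. So $E_0\cap E_1$ embeds with finite index in both $G$ and $H$.
\end{proof}

\begin{rmk}
Only the partner families are used in this argument. It therefore also applies to two smooth projective varieties fibred over the same base whose generic fibres have trivial canonical bundle, are geometrically split (respectively almost split), and are derived equivalent over the function field. The equivalence need not extend over the singular fibres.

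The proof also makes no use of rational maps between the two families. Such maps need not exist, since an abelian variety over a non-closed field can be derived equivalent to a torsor with no rational point [1].
\end{rmk}

\section{Examples}

In many cases the hypothesis of Theorem \ref{main}(a) can be checked on $X$ alone.

\begin{cor}\label{cases}
Let $X$ and $Y$ be derived equivalent smooth complex projective varieties of dimension $n$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\omega_X$ or $\omega_X^{-1}$ has Iitaka dimension at least $n-2$;
\item[(ii)] $n=3$ and $\omega_X$ has infinite order;
\item[(iii)] $\kappa(X)\geq0$ and the general fibre of the Iitaka fibration of $X$ is birational to an abelian variety.
\end{enumerate}
Then $\pi_1(X)$ and $\pi_1(Y)$ are commensurable. In particular, if one of them is finite, residually finite, linear or virtually torsion-free, so is the other.
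\end{cor}

\begin{proof}
Let $F$ and $F'$ be general corresponding leaves of a FM transform. They have the same dimension. Since $\omega_X|_F$ is torsion, each of its powers has at most a one-dimensional space of sections. So every rational map defined by sections of a power of $\omega_X$ contracts $F$.

In case (i) this gives $\dim F\leq 2$. In case (ii) we have $F\neq X$, so again $\dim F\leq2$. In both cases $F$ and $F'$ are split, by Examples \ref{lowdim}(a).

In case (iii), $F$ lies in a general fibre of the Iitaka map and passes through a general point of that fibre. So $F$ has a generically finite map to an abelian variety. As $\omega_F$ is torsion, the Albanese map of $F$ is a fibre bundle with connected fibres. Hence $F$ is an abelian variety. By [17], $F'$ has irregularity equal to its dimension, so it too is an abelian variety.

Now apply Theorem \ref{main}(a). Each of the listed properties depends only on the commensurability class.
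\end{proof}

\begin{example}
The transform of [2] and [19] relates two Calabi-Yau threefolds fibred in abelian surfaces over $\mathbb P^1$. Its kernel is supported on the fibre product, so its general leaves have dimension at most two and Theorem \ref{main}(a) applies. The fundamental groups are $1$ and $(\Z/8)^2$. The conclusion of the theorem therefore cannot be strengthened to isomorphism.
\end{example}

\begin{example}
Let $J\to\mathbb P^1$ be a rational elliptic surface with a section. Let $X\to\mathbb P^1$ be a projective elliptic surface with Jacobian $J$ and with four fibres of multiplicity three. Over a dense open subset of $\mathbb P^1$ the two fibrations have isomorphic fibres and the same monodromy. But $J$ is simply connected, while $\pi_1(X)$ is an infinite Fuchsian group.

So it is not enough, in Section 4, for the geometric fibres to be derived equivalent. Here it is Lemma \ref{index} which fails.
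\end{example}

\begin{example}
Suppose that the general leaf $F$ has non-zero topological Euler characteristic. The Euler characteristic is a derived invariant, so the same is true of $F'$. By [3], both leaves then have finite fundamental group. Thus Theorem \ref{main}(b) applies, whatever the dimension of the leaves.
\end{example}

\begin{rmk}
Two cases remain open. If the leaves are almost split but not split, we do not know whether the finite kernels can be removed. If one of the two leaves is not almost split, we do not even know whether finiteness of the fundamental group is preserved.

The second case first occurs for leaves of dimension three. The canonical cover is then either a free quotient of an abelian threefold which is not itself abelian, or a free quotient of irregularity zero of the product of a K3 surface and an elliptic curve.
\end{rmk}

\section*{References}
\small

[1] {\it N. Addington, B. Antieau, S. Frei, K. Honigs,} Rational points and derived equivalence, Compos. Math. {\bf 157} (2021), 1036-1050.

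[2] {\it A. Bak,} The spectral construction for a (1,8)-polarized family of abelian varieties, Preprint arXiv:0903.5488.

[3] {\it A. Beauville,} Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle, J. Differential Geom. {\bf 18} (1983), 755-782.

[4] {\it D. Ben-Zvi, J. Francis, D. Nadler,} Integral transforms and Drinfeld centers in derived algebraic geometry, J. Amer. Math. Soc. {\bf 23} (2010), 909-966.

[5] {\it S. Bosch, W. L\"utkebohmert, M. Raynaud,} N\'eron Models, Ergebnisse Math. Grenzgeb. (3), vol. 21, Springer-Verlag, 1990.

[6] {\it T. Bridgeland, A. Maciocia,} Fourier-Mukai transforms for quotient varieties, J. Geom. Phys. {\bf 122} (2017), 119-127, also arXiv:math/9811101.

[7] {\it F. Campana,} Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien compact, Invent. Math. {\bf 63} (1981), 187-223.

[8] {\it F. Catanese, J. Koll\'ar,} Trento examples 2, in: Classification of Irregular Varieties, Lect. Notes Math. {\bf 1515}, Springer-Verlag, 1992.

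[9] {\it H. Esnault, M. Levine, O. Wittenberg,} Index of varieties over Henselian fields and Euler characteristics of coherent sheaves, J. Algebraic Geom. {\bf 24} (2015), 693-718.

[10] {\it D. Huybrechts,} Fourier-Mukai Transforms in Algebraic Geometry, Oxford University Press, 2006.

[11] {\it Y. Kawamata,} D-equivalence and K-equivalence, J. Differential Geom. {\bf 61} (2002), 147-171.

[12] {\it J. Koll\'ar,} Rational Curves on Algebraic Varieties, Ergebnisse Math. Grenzgeb. (3), vol. 32, Springer-Verlag, 1996.

[13] {\it J. Koll\'ar,} Shafarevich maps and plurigenera of algebraic varieties, Invent. Math. {\bf 113} (1993), 177-215.

[14] {\it M. Lieblich, M. Olsson,} Derived equivalences over base schemes and support of complexes, Preprint.

[15] {\it L. Lombardi, M. Popa,} Derived equivalence and non-vanishing loci II, arXiv:1302.2259.

[16] {\it J. Lurie,} Higher Algebra, 2017.

[17] {\it M. Popa, C. Schnell,} Derived invariance of the number of holomorphic 1-forms and vector fields, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 44} (2011), 527-536.

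[18] {\it R. Rouquier,} Automorphismes, graduations et cat\'egories triangul\'ees, J. Inst. Math. Jussieu {\bf 10} (2011), 713-751.

[19] {\it C. Schnell,} The fundamental group is not a derived invariant, in: Derived Categories in Algebraic Geometry, Eur. Math. Soc., 2012, also arXiv:1112.3586.

[20] {\it Y. Toda,} Fourier-Mukai transforms and canonical divisors, Compos. Math. {\bf 142} (2006), 962-982.

[21] {\it H. Zuo,} Fourier-Mukai partners and autoequivalences of moduli spaces of vector bundles, Preprint arXiv:2609.30435.

\end{document}
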